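\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}
\title[A short proof of the Gowers--Hales--Jewett theorem]{A short proof of\\
the infinitary Gowers--Hales--Jewett Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lupini's Ramsey theorem for actions of trees on
filtered semigroups, in its full multidimensional form. The order-preserving
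family of idempotent ultrafilters behind the theorem has previously been
built by recursion on the levels of the tree. We obtain it from a single
formula, by inverting one element of a group. The theorem then follows from a
telescoping version of the Galvin--Glazer argument, which treats all
dimensions at once.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hales--Jewett theorem} \cite{HJ} and \emph{Hindman's theorem}
\cite{Hindman} are the ancestors of a large family of infinitary partition
theorems. Among these are the theorems of Bergelson, Blass, and Hindman on
variable words \cite{BBH}, \emph{Gowers' Ramsey theorem} \cite{Gowers}, its
extension to \emph{multiple tetris operations} \cite{LupiniTetris}, and the
theorem of Farah, Hindman, and McLeod on \emph{layered actions} \cite{FHM}.
Lupini unified these results, together with their multidimensional versions
in the style of Milliken and Taylor \cite{Milliken,Taylor}, in a theorem on
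\emph{Ramsey actions of rooted trees on filtered semigroups}
\cite[Theorem 5.10]{Lupini}.

The main difficulty in that theorem is algebraic. One needs idempotent
ultrafilters, indexed by the nodes of a tree, which are compatible with a
given family of homomorphisms and each of which absorbs its ancestors on both
sides. In \cite[Lemma 2.1]{LupiniTetris} and \cite[Proposition 2.5]{Lupini}
they are found by recursion on the levels of the tree. At each level one
defines a new compact semigroup, checks that it is nonempty, and picks an
idempotent in it. This gives absorption on one side, and a final modification
gives the other side. Solecki's independent treatment
\cite[Lemma 2.5]{Solecki}, on which Agostini and Colla \cite{AC} rely, follows
the same plan. The nonstandard proofs in \cite{DGL} and
\cite[Theorem 50]{Barrett} are also recursive.

The purpose of this paper is to prove Lupini's theorem, restated below as
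Theorem \ref{Theorem:main}, without this recursion. Let $e$ be a
\emph{minimal} idempotent of the semigroup $Y$ of all compatible families,
and let $e\up$ and $e\dn$ be the sums of $e$ along the paths to and from the
root. We show that
\begin{equation*}
\eta=e\dn+(e\up+e\dn)^{-1}+e\up
\end{equation*}
has all the required properties, where the inverse is taken in the group
$e+Y+e$. We also shorten the combinatorial half of the proof. In place of the
three interlocking inductive statements in the proof of
\cite[Theorem 3.6]{Lupini}, there is one rule for choosing the next term of
the sequence, followed by a telescoping chain of equalities. Beyond basic
properties of ultrafilters, the only result we quote is the existence of
idempotents in compact right topological semigroups, and it is used once.

Several ingredients come from earlier work. The path sums and their
compatibility with the homomorphisms appear in
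\cite{LupiniTetris,Lupini,Solecki}, and the routine passage from filtered
semigroups to ultrafilters follows \cite{Lupini}. Minimal idempotents in
product semigroups have been a tool of Ramsey theory since Furstenberg and
Katznelson \cite{FK}. The expression for $\eta$ has the form of the classical
expression for an idempotent in a completely simple semigroup \cite{Rees}.
Our contribution is the observation that, for these two path sums, this
idempotent is automatically order-preserving. The combinatorial half is a
rearrangement of the Galvin--Glazer argument \cite[Chapter 5]{HS}. The way it
keeps track of the tails of a sum is related to Solecki's tame colorings
\cite[Section 3]{Solecki} and to the coheir arguments of Colla and Zambella
\cite{CZ}.

There are three further sections. Section \ref{Section:compact} proves the
formula, and Section \ref{Section:filtered} deduces the Ramsey theorem.
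Section \ref{Section:example}, which is not part of the proof, concerns the
convention that regressive homomorphisms preserve the tree order. This is
used tacitly in \cite{Lupini}, and we show that the theorem is false without
it.

Throughout, $\omega=\{0,1,2,\ldots\}$ and $n=\{0,\ldots,n-1\}$. For nonempty
finite $A,B\subset\omega$, the notation $A<B$ means $\max A<\min B$. Given a
set $D$, we write $[D]^{<\aleph_0}$ for the family of its finite subsets, and
$\beta D$ for the compact Hausdorff space of ultrafilters on $D$, which
contains $D$ as a dense subset. For $p\in\beta D$, the expression
$(px)\,\varphi(x)$ means that $\{x:\varphi(x)\}\in p$. A function $D\to D'$
and its continuous extension $\beta D\to\beta D'$ are denoted by the same
symbol. In particular, a \emph{finite coloring} $c:D\to n$ gives to
$p\in\beta D$ the color whose class belongs to $p$. Semigroups are written
additively but need not be commutative, and sums indexed by subsets of
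$\omega$ are taken in increasing order of the index.

\section{Trees of idempotents in compact right topological semigroups}
\label{Section:compact}

\subsection{Groups in compact right topological semigroups}

A \emph{compact right topological semigroup} is a nonempty semigroup with a
compact Hausdorff topology in which all the maps $x\mapsto x+z$ are
continuous. By the Ellis--Numakura lemma \cite[Theorem 2.5]{HS}, every such
semigroup has an \emph{idempotent}, that is, an element $e$ with $e+e=e$. The
following consequence is standard (see \cite[Chapters 1 and 2]{HS}), and we
include its proof.

\begin{lemma}\label{Lemma:group}
Every compact right topological semigroup $Y$ has an idempotent $e$ such that
$e+Y+e$ is a group with identity $e$.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma there is a minimal nonempty closed set
$L\subset Y$ with $Y+L\subset L$. Let $e$ be an idempotent of $L$. Then
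$G=e+Y+e\subset L$ is a monoid with identity $e$. For $g\in G$ the set $Y+g$
is a closed left ideal contained in $L$, so it equals $L$. Hence $y+g=e$ for
some $y\in Y$, and $(e+y+e)+g=e$. A monoid in which every element has a left
inverse is a group.
\end{proof}

\subsection{A formula for order-preserving idempotents}

Let $T$ be a tree with root $r$. We write $t\leq u$ when $u$ lies on the path
from $r$ to $t$, so that $r$ is the largest node. Let $X$ be a compact right
topological semigroup. Then so is $X^T$, with the product topology and the
pointwise operation. A function $\eta\in X^T$ is an \emph{order-preserving
idempotent} if
\begin{equation*}
\eta(t)+\eta(u)=\eta(u)+\eta(t)=\eta(t)\qquad\text{whenever }t\leq u.
\end{equation*}
For such a function, repeated absorption gives
\begin{equation}\label{Equation:chain}
\eta(u_0)+\cdots+\eta(u_\ell)=\eta(t)
\qquad\text{if $\{u_0,\ldots,u_\ell\}$ has least element $t$.}
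\end{equation}
Given $\xi\in X^T$, define $\xi\up,\xi\dn\in X^T$ by
\begin{equation*}
\xi\up(t)=\xi(t_n)+\cdots+\xi(t_0)
\qquad\text{and}\qquad
\xi\dn(t)=\xi(t_0)+\cdots+\xi(t_n),
\end{equation*}
where $r=t_0,t_1,\ldots,t_n=t$ is the path from $r$ to $t$.

\begin{proposition}\label{Proposition:formula}
Let $Y$ be a nonempty closed subsemigroup of $X^T$ such that $e\up,e\dn\in Y$
for every idempotent $e\in Y$. Then $Y$ contains an order-preserving
idempotent.
\end{proposition}

\begin{proof}
Take $e\in Y$ as in Lemma \ref{Lemma:group}. Since $e+e\up=e\up$ and
$e\dn+e=e\dn$, the element $e\up+e\dn$ lies in the group $e+Y+e$. Let $h$ be
its inverse, and put $\eta=e\dn+h+e\up\in Y$. Then
\begin{equation*}
e\up+\eta=e+e\up=e\up
\qquad\text{and}\qquad
\eta+e\dn=e\dn+e=e\dn.
\end{equation*}
Let $t\leq u$. The sum $e\up(t)$ ends with $e\up(u)$, and the sum $e\dn(t)$
begins with $e\dn(u)$. Thus $\eta(t)=a+e\up(u)=e\dn(u)+b$ for some
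$a,b\in X$, and therefore
\begin{align*}
\eta(t)+\eta(u)&=a+e\up(u)+\eta(u)=a+e\up(u)=\eta(t),\\
\eta(u)+\eta(t)&=\eta(u)+e\dn(u)+b=e\dn(u)+b=\eta(t).\qedhere
\end{align*}
\end{proof}

\subsection{Coherent functions}\label{Subsection:coherent}

A \emph{regressive homomorphism} of $T$ is an order-preserving map
$f:T\to T$, with $f(t)\geq t$ for all $t$, under which adjacent nodes have
equal or adjacent images. Such a map fixes $r$, and sends a child of $u$
either to $f(u)$ or to a child of $f(u)$. It therefore has the following
property, which is the only one we use.
\begin{itemize}
\item[($*$)] If $t_0,\ldots,t_n$ is the path from $r$ to $t$, then
$f(t_0),\ldots,f(t_n)$ is, up to consecutive repetitions, the path from $r$
to $f(t)$.
\end{itemize}

Suppose that we are given
\begin{itemize}
\item closed sets $X_t\subset X$, for $t\in T$, such that
$(X_t+X_u)\cup(X_u+X_t)\subset X_t$ whenever $t\leq u$;
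\item a nonempty set $\mathcal F$ of continuous homomorphisms $\tau:X\to X$,
and for each $\tau\in\mathcal F$ a regressive homomorphism $f_\tau$ of $T$.
\end{itemize}
By ($*$), the set $R=\bigcup_{\tau\in\mathcal F}f_\tau(T)$ is a subtree of $T$
with root $r$. Adapting terminology from \cite{Barrett,DGL}, we call
$\xi\in\prod_{t\in T}X_t$ \emph{coherent} if $\tau(\xi(t))=\sigma(\xi(u))$ for
all $\tau,\sigma\in\mathcal F$ and $t,u\in T$ with $f_\tau(t)=f_\sigma(u)$.
Equivalently, there is a (unique) function $\bar\xi:R\to X$ such that
\begin{equation*}
\tau\circ\xi=\bar\xi\circ f_\tau\qquad\text{for every }\tau\in\mathcal F.
\end{equation*}

\begin{corollary}\label{Corollary:coherent}
If a coherent function exists, then there is a coherent function $\eta$ such
that $\eta$ and $\bar\eta$ are order-preserving idempotents.
\end{corollary}

\begin{proof}
The coherent functions form a closed subsemigroup $Y$ of $X^T$. Let $e\in Y$
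be idempotent. The assumption on the sets $X_t$ gives
$e\up(t),e\dn(t)\in X_t$. The values of $\bar e$ are homomorphic images of
idempotents, so they are idempotent. Hence ($*$) gives
\begin{equation*}
\tau(e\up(t))=\bar e(f_\tau(t_n))+\cdots+\bar e(f_\tau(t_0))
=(\bar e)\up(f_\tau(t))
\end{equation*}
for $\tau\in\mathcal F$. Thus $e\up\in Y$, and in the same way $e\dn\in Y$. By
Proposition \ref{Proposition:formula}, $Y$ contains an order-preserving
idempotent $\eta$. If $v\leq w$ in $R$, then by ($*$) there are
$\tau\in\mathcal F$ and $t\leq u$ with $v=f_\tau(t)$ and $w=f_\tau(u)$.
Applying $\tau$ to $\eta(t)+\eta(u)=\eta(u)+\eta(t)=\eta(t)$, we get
$\bar\eta(v)+\bar\eta(w)=\bar\eta(w)+\bar\eta(v)=\bar\eta(v)$.
\end{proof}

\section{Ramsey actions of trees on filtered semigroups}
\label{Section:filtered}

\subsection{Ultrafilters on filtered semigroups}\label{Subsection:filtered}

If $M$ is a semigroup, then $\beta M$ is a compact right topological
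semigroup under the operation
\begin{equation*}
A\in p+q\iff(px)(qy)\ x+y\in A.
\end{equation*}
The map $p\mapsto a+p$ is continuous for $a\in M$, and a homomorphism
$M\to M'$ extends to a continuous homomorphism $\beta M\to\beta M'$; see
\cite[Chapter 4]{HS}.

A \emph{partial semigroup} is a set $S$ with a partial operation $+$ such
that, if one of $(x+y)+z$ and $x+(y+z)$ is defined, then both are defined and
they agree. We enlarge $S$ to a monoid $\widetilde S=S\sqcup\{0,\infty\}$, in
which $0$ is the identity, $\infty$ is absorbing, and all previously undefined
sums equal $\infty$. We view $\beta S$ as a subset of $\beta\widetilde S$.
For $a\in S$ and $C\subset S$, let $-a+C=\{y\in S:a+y\in C\}$.

\begin{definition}[{\cite[Definition 5.1]{Lupini}}]
A \emph{filtered semigroup} $(S,+,\mathfrak F)$ is a partial semigroup with a
filter $\mathfrak F$ such that
\begin{itemize}
\item $-a+S\in\mathfrak F$ for all $a\in S$;
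\item if $C\in\mathfrak F$ and $B\subset S$ meets every member of
$\mathfrak F$, then $\bigcup_{a\in F}(-a+C)\in\mathfrak F$ for some finite
$F\subset B$.
\end{itemize}
\end{definition}

Let $\beta_{\mathfrak F}S$ be the nonempty closed set of ultrafilters on $S$
that contain $\mathfrak F$. It is a subsemigroup of $\beta\widetilde S$.
Indeed, suppose that $p,q\in\beta_{\mathfrak F}S$, $C\in\mathfrak F$, and
$C\notin p+q$. Then $B=\{a\in S:-a+C\notin q\}$ belongs to $p$, so it meets
every member of $\mathfrak F$. Thus a finite union of sets outside $q$ belongs
to $\mathfrak F\subset q$, which is impossible. In particular $S\in p+q$,
that is,
\begin{equation}\label{Equation:defined}
(px)(qy)\ x+y\text{ is defined in }S
\qquad\text{for all }p,q\in\beta_{\mathfrak F}S.
\end{equation}

By an \emph{endomorphism} of $(S,+,\mathfrak F)$ we mean a map $\tau:S\to S$
such that $\tau^{-1}(C)\in\mathfrak F$ for all $C\in\mathfrak F$, and
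$\tau(x)+\tau(y)=\tau(x+y)$ whenever $x+y$ is defined in $S$. By the first
condition, $\tau$ maps $\beta_{\mathfrak F}S$ continuously into itself. By the
second condition and \eqref{Equation:defined}, it is a homomorphism of
$\beta_{\mathfrak F}S$.

\subsection{Ramsey actions}

\begin{definition}\label{Definition:Ramsey}
A \emph{Ramsey action} $\alpha$ of a finite rooted tree $T$ on a filtered
semigroup $(S,+,\mathfrak F)$ consists of sets $S_t\subset S$ for $t\in T$, a
nonempty set $\mathcal F_\alpha$ of endomorphisms, and a regressive
homomorphism $f_\tau$ of $T$ (the \emph{spine} of $\tau$) for each
$\tau\in\mathcal F_\alpha$, subject to two conditions.
\begin{enumerate}
\item[(a)] If $t\leq u$, $x\in S_t$, and $y\in S_u$, then each of $x+y$ and
$y+x$ lies in $S_t$ when it is defined.
\item[(b)] For every $C\in\mathfrak F$, finite coloring $c$ of $S$, and finite
$\mathcal E\subset\mathcal F_\alpha$, there is $x\in\prod_{t\in T}(S_t\cap C)$
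such that the color of $\tau(x(t))$, for $\tau\in\mathcal E$ and $t\in T$,
depends only on $f_\tau(t)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{Remark:definitions}
Lupini \cite[Definitions 5.6 and 5.8]{Lupini} uses a narrower notion of
endomorphism. He also asks that $\mathcal F_\alpha$ be closed under
composition, that $\tau(S_t)\subset S_{f_\tau(t)}$, and that $\tau$ fix $S_t$
pointwise when $f_\tau(t)=t$. We do not need these further assumptions.
\end{remark}

Given a Ramsey action, put $X=\beta_{\mathfrak F}S$,
$X_t=\{p\in X:S_t\in p\}$, and $\mathcal F=\mathcal F_\alpha$, with each
$\tau$ acting on $X$ by its continuous extension. By (a) and
\eqref{Equation:defined}, we are in the setting of Subsection
\ref{Subsection:coherent}.

\begin{lemma}\label{Lemma:compactness}
Every Ramsey action has a coherent function.
\end{lemma}

\begin{proof}
For $C,c,\mathcal E$ as in (b), consider the set of $\xi\in(\beta S)^T$ such
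that $S_t\cap C\in\xi(t)$ for all $t$, and the color of $\tau(\xi(t))$, for
$\tau\in\mathcal E$, depends only on $f_\tau(t)$. This set is closed, and it
is nonempty by (b). These sets have the finite intersection property, since
one can intersect the sets $C$, take the product of the colorings, and take
the union of the sets $\mathcal E$. Any common point is coherent, because
distinct ultrafilters are separated by a finite coloring.
\end{proof}

\subsection{The Ramsey theorem for products of actions}

\begin{theorem}[{Lupini \cite[Theorem 5.10]{Lupini}}]\label{Theorem:main}
Let $k,m\geq1$ and $\lambda:m\to k$. For $i\in k$, let $\alpha_i$ be a Ramsey
action of a finite rooted tree $T_i$ on a filtered semigroup
$(S_i,+,\mathfrak F_i)$, with distinguished sets $S_{i,t}$. Let $c$ be a
finite coloring of $S=S_{\lambda(0)}\times\cdots\times S_{\lambda(m-1)}$, and
for $i\in k$ and $n\in\omega$ let
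\begin{equation*}
\psi^{(\mathfrak F)}_{i,n}:(S_i^{T_i})^n\to\mathfrak F_i
\qquad\text{and}\qquad
\psi^{(\mathcal F)}_{i,n}:(S_i^{T_i})^n\to[\mathcal F_{\alpha_i}]^{<\aleph_0}
\end{equation*}
be arbitrary functions. Then there are functions $x_{i,n}:T_i\to S_i$ with the
following properties, where $C_{i,n}$ and $\mathcal F_{i,n}$ denote the values
of $\psi^{(\mathfrak F)}_{i,n}$ and $\psi^{(\mathcal F)}_{i,n}$ at
$(x_{i,0},\ldots,x_{i,n-1})$.
\begin{enumerate}
\item[(i)] $x_{i,n}(t)\in S_{i,t}\cap C_{i,n}$ for all $i\in k$,
$n\in\omega$, and $t\in T_i$.
\item[(ii)] Let $F_0<\cdots<F_{m-1}$ be nonempty finite subsets of $\omega$.
For $s\in m$ and $d\in F_s$, let $u_d\in T_{\lambda(s)}$ and
$\tau_d\in\mathcal F_{\lambda(s),d}$. If $\{f_{\tau_d}(u_d):d\in F_s\}$ is a
chain with least element $t_s$ for each $s\in m$, then
\begin{equation}\label{Equation:tuple}
\Bigl(\,\sum_{d\in F_s}\tau_d\bigl(x_{\lambda(s),d}(u_d)\bigr)\Bigr)_{s\in m}
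\end{equation}
is a well-defined element of $S$ whose color depends only on
$(t_s)_{s\in m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{Lemma:compactness} and Corollary \ref{Corollary:coherent}, each
$\alpha_i$ has a coherent function $\eta_i$ such that $\bar\eta_i$ is an
order-preserving idempotent. We work in the monoid
$M=\widetilde S_{\lambda(0)}\times\cdots\times\widetilde S_{\lambda(m-1)}$,
whose identity we also denote by $0$. Extend $c$ to $M$ by giving all of
$M\setminus S$ one new color. Let $\iota_s:\widetilde S_{\lambda(s)}\to M$ be
the homomorphism that places its argument in coordinate $s$ and $0$ in the
other coordinates. Let $Q\subset\beta M$ be the finite set of sums
\begin{equation*}
\iota_0(z_0)+\cdots+\iota_{m-1}(z_{m-1}),
\end{equation*}
where each $z_s$ is either $0$ or a value of $\bar\eta_{\lambda(s)}$.

We choose the functions $x_{i,n}$ in order of increasing $n$, together with
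finite sets $A_n\subset M$, starting from $A_0=\{0\}$. At stage $n$, for each
$i\in k$ and $t\in T_i$, pick $x_{i,n}(t)\in S_{i,t}\cap C_{i,n}$ so that
\begin{equation}\label{Equation:rule}
c\bigl(a+\iota_s\tau(x_{i,n}(t))+q\bigr)
=c\bigl(a+\iota_s\tau(\eta_i(t))+q\bigr)
\end{equation}
for all $a\in A_n$, $q\in Q$, $s\in\lambda^{-1}(i)$, and
$\tau\in\mathcal F_{i,n}$. This is possible because each of the finitely many
maps $p\mapsto c(a+\iota_s\tau(p)+q)$ is continuous on $\beta S_i$ and has
finite range. They are therefore all constant on some neighborhood of
$\eta_i(t)$, and this neighborhood meets $S_{i,t}\cap C_{i,n}$, since that set
belongs to $\eta_i(t)$. Then put
\begin{equation*}
A_{n+1}=A_n\cup\bigl\{a+\iota_s\tau(x_{\lambda(s),n}(t)):
a\in A_n,\ s\in m,\ \tau\in\mathcal F_{\lambda(s),n},\ t\in T_{\lambda(s)}\bigr\}.
\end{equation*}

Property (i) holds by construction. Consider data as in (ii), and let
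$F=F_0\cup\cdots\cup F_{m-1}$. For $d\in F_s$, put
\begin{equation*}
b_d=\iota_s\tau_d\bigl(x_{\lambda(s),d}(u_d)\bigr)
\qquad\text{and}\qquad
p_d=\iota_s\tau_d\bigl(\eta_{\lambda(s)}(u_d)\bigr)
=\iota_s\bar\eta_{\lambda(s)}\bigl(f_{\tau_d}(u_d)\bigr).
\end{equation*}
For $n\in\omega$, with empty sums equal to $0$, put
\begin{equation*}
a_n=\sum_{d\in F,\ d<n}b_d
\qquad\text{and}\qquad
q_n=\sum_{d\in F,\ d\geq n}p_d.
\end{equation*}
Then $a_n\in A_n$. Also $q_n\in Q$: a nonempty subset of a finite chain has a
least element, so by \eqref{Equation:chain} the terms of $q_n$ coming from
$F_s$, if there are any, add up to a single value of
$\iota_s\bar\eta_{\lambda(s)}$. For $n\in F$, rule \eqref{Equation:rule} now
gives
\begin{equation*}
c(a_{n+1}+q_{n+1})=c(a_n+b_n+q_{n+1})=c(a_n+p_n+q_{n+1})=c(a_n+q_n),
\end{equation*}
while for $n\notin F$ we have $a_{n+1}=a_n$ and $q_{n+1}=q_n$. So the color of
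$a_n+q_n$ does not depend on $n$. For $n>\max F$, the element $a_n+q_n$ is the
tuple \eqref{Equation:tuple}, computed in $M$. For $n=0$, by
\eqref{Equation:chain}, it is
\begin{equation*}
q_0=\iota_0\bar\eta_{\lambda(0)}(t_0)+\cdots
+\iota_{m-1}\bar\eta_{\lambda(m-1)}(t_{m-1}),
\end{equation*}
which depends only on $(t_s)_{s\in m}$. Finally $S\in q_0$, because
$S_{\lambda(s)}\in\bar\eta_{\lambda(s)}(t_s)$ and
$\sum_{s\in m}\iota_s(y_s)=(y_s)_{s\in m}$. Hence the tuple
\eqref{Equation:tuple} does not have the new color. It therefore lies in $S$,
which means that all the sums in it are defined.
\end{proof}

\section{An example concerning regressive homomorphisms}
\label{Section:example}

The wording of \cite[Definition 2.3]{Lupini} asks only that $f(t)\geq t$ and
that adjacent nodes have equal or adjacent images. Order preservation is
nevertheless used there, both for the equivariance of the path sums in the
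proof of \cite[Proposition 2.5]{Lupini} and for the tetris operations in
\cite[Subsection 4.1]{Lupini}.

For the actions of \cite{Lupini} it is automatic when the sets $S_t$ are
pairwise disjoint, as they are in the Gowers and Hales--Jewett theorems.
Indeed, suppose that $t\leq u$ and $f_\tau(t)\not\leq f_\tau(u)$. Both images
lie on the path from $r$ to $t$, so $f_\tau(u)<f_\tau(t)$. If $x\in S_t$ and
$y\in S_u$ are chosen with $x+y$ defined, then $\tau(x+y)=\tau(x)+\tau(y)$
lies in both $S_{f_\tau(t)}$ and $S_{f_\tau(u)}$. In general, however, the
assumption cannot be omitted.

\begin{example}
Let $S=\omega$, with the operation $\max$ and the trivial filter $\{S\}$, and
let $\tau(n)=\max\{n-1,0\}$. Let $T$ be the path $v_0>v_1>\cdots>v_4$. Define
sets $S_t$ and functions $f:T\to T$ and $x:T\to S$ by the following table.
\begin{equation*}
\begin{array}{c|ccccc}
t&v_0&v_1&v_2&v_3&v_4\\ \hline
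S_t&\{0\}&\{0,1\}&\{1\}&\{2\}&\{0,1,2\}\\
f(t)&v_0&v_0&v_1&v_2&v_1\\
x(t)&0&0&1&2&0
\end{array}
\end{equation*}
Let $\mathcal F_\alpha=\{\tau^j:j\in\omega\}$, where $\tau^j$ has spine $f^j$.
Since $\tau\circ x=x\circ f$, the function $x$ witnesses condition (b) of
Definition \ref{Definition:Ramsey}. Condition (a) and the further conditions
in Remark \ref{Remark:definitions} can be read off the table, and the spines
satisfy every requirement except order preservation.

Take $k=m=1$, a coloring that separates $0$, $1$, and $2$, and the set
$\{\mathrm{id},\tau\}$ at every stage. Suppose that $(x_n)$ satisfies the
conclusion of Theorem \ref{Theorem:main}. Then $x_1(v_4)$ has the same color
as $\max\{x_0(v_3),x_1(v_4)\}=2$, so $x_1(v_4)=2$. But then
$\tau(x_1(v_4))=1$ and $\tau(x_0(v_2))=0$ have different colors, although
$f(v_4)=f(v_2)$. This is a contradiction.
\end{example}

\end{document}
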